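Claude

*Autonomous unpublished manuscript*

# Complete One-Loop Divergences of the Supergeometric Quantum Effective Action

**ABSTRACT**

Supergeometric Quantum Field Theories (SG-QFTs) treat scalars and fermions as coordinates on a supermanifold, and their fermionic kinetic tensor may depend on all the fields. We obtain the complete one-loop ultra-violet (UV) divergence of a general scalar-fermion SG-QFT in any even dimension, as a finite sum over powers of one differential operator. No field-space Clifford algebra is assumed, and both the spin connection and scalar-fermion mixing are retained. In two dimensions the result takes an explicit form that is exact in the fields. In four dimensions, if the scalar kinetic metric does not depend on the fermions, a Lorentz selection rule reduces it to five terms for all operators with up to six fermions. We show that the minimal curved model of Gattus and Pilaftsis has a free fermionic kinetic term in a suitable chart, and we find its exact divergence. Finally, we prove their conjecture that only finitely many divergent structures arise at each loop order.

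## 1 Introduction

Field-space geometry provides an economical way of organising the quantum corrections to effective field theories. In the Vilkovisky–DeWitt (VDW) formalism the action is expanded along geodesics [1]. The one-loop divergences of a scalar theory then follow from 't Hooft's formula [2], written in terms of the field-space curvature [3]. Fermions can be included as the odd coordinates of a supermanifold [4]. The resulting SG-QFTs contain one-derivative operators with any number of fermions. The leading term of their fermionic inverse propagator is therefore a field-dependent tensor $\lambda^\mu$, which need not be of Dirac type.

Gattus and Pilaftsis [5] computed characteristic one-loop divergences, with up to four derivatives, for a minimal model with fermionic curvature. They squared the kinetic operator by means of a field-space Clifford algebra and omitted the spin connection. They only outlined the treatment of a general $\lambda^\mu$, and did not treat kinetic mixing between scalars and fermions. They also conjectured that the number of divergent operators stays finite at higher loop orders.

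The closest results elsewhere are those of Assi et al. [6,7], which also include gauge fields. Their derivative interactions are bilinear in the fermions, and their mixed loops have two or four insertions of the scalar-fermion vertices. The contributions with six and eight insertions were left uncomputed. Mixed loops of minimal operators can be summed with the super-heat kernel [8], and Buchalla et al. [9] included a non-minimal bosonic term to first order. For general non-minimal operators there are recursive algorithms and integral representations [10–12]. To our knowledge, none of these works evaluates the divergences of a general SG-QFT.

In this paper we solve the one-loop problem for the whole class of scalar-fermion Lagrangians introduced in [5]. The key observation is that the departure from Dirac type is nilpotent. This lets us extend Polterovich's formula for heat invariants [13], which assumes a scalar leading symbol, to the operators that occur here.

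The paper is organised as follows. Section 2 sets up the inverse propagator and its UV pole. Section 3 gives a normal form and identifies the obstruction to the Clifford algebra. Section 4 contains our main result, the master formula (4.3). Sections 5 and 6 give explicit results in two and four dimensions. Section 7 solves the minimal model, Section 8 treats higher loops, and Section 9 concludes. Technical steps are collected in three appendices.

## 2 Supergeometry and the Covariant Effective Action

### 2.1 The Covariant Inverse Propagator

We use Euclidean signature in an even dimension $d=2m$, regularise in $d-2\epsilon$ dimensions, and drop total derivatives. In the defining chart of [5] the fields are $\Phi^A=(\phi^I,\psi^\alpha)$, where $\psi^\alpha$ lists all $N_F$ odd coordinates, conjugates included. The general Lagrangian is

$$\mathcal L=\tfrac12 k_{IJ}(\Phi)\,\partial_\mu\phi^I\partial_\mu\phi^J+\zeta^\mu_A(\Phi)\,\partial_\mu\Phi^A+U(\Phi).\tag{2.1}$$

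We assume Lorentz invariance and non-degenerate kinetic terms. The latter means that, at $\psi=0$, the matrix $k$ is invertible and the fermionic kinetic matrix is the Dirac one in some $\phi$-dependent basis.

The one-loop VDW effective action is

$$\Gamma^{(1)}=\tfrac12\,\mathrm{Str}\ln\mathcal H,\qquad \mathcal H_{ab}=S_{,ab}-S_{,c}\,\Gamma^c_{\ ab}.\tag{2.2}$$

Here $\Gamma^c_{\ ab}$ may be any ultralocal torsion-free connection, such as that of the supermetric. The connection term contains no derivatives acting on the fluctuations. After referring both indices to vielbeins, we may therefore write

$$\mathcal H=\begin{pmatrix}-(\partial^2+2a^\mu\partial_\mu+c)&\tilde\rho^\mu\partial_\mu+\tilde N\\ \rho^\mu\partial_\mu+N&(\gamma^\mu+n^\mu)\partial_\mu+V\end{pmatrix}.\tag{2.3}$$

The $\gamma^\mu$ are constant Hermitian Dirac matrices of size $N_F$, and $\gamma^\mu+n^\mu$ represents $\lambda^\mu$. The matrix $n^\mu(\Phi)$ vanishes at $\psi=0$, and the off-diagonal blocks are Grassmann-odd. The matrices $\rho^\mu$ and $\tilde\rho^\mu$ depend on $\Phi$, and also on $\partial\phi$ if $k$ depends on $\psi$. All entries are scalars under field-space diffeomorphisms. The spin connection is contained in the lower-order coefficients.

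### 2.2 UV Poles and Multiplicative Anomalies

We represent an operator $O$ by its symbol $o(x,p)$, expanded at large $p$ in terms $o_r$ homogeneous of degree $r$. Symbols are composed by

$$o\circ o'=\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_p^\alpha o\;\partial_x^\alpha o'.$$

With $\langle\cdot\rangle$ the average over $|p|=1$, the Wodzicki residue is

$$\mathrm{res}\,O=\int d^dx\,\langle\mathrm{str}\,o_{-d}\rangle .$$

It is a trace, so it vanishes on commutators [14]. The radial momentum integral shows that the UV pole of $\mathrm{Str}\,O$ is $\mathrm{res}\,O/[(4\pi)^m(m-1)!\,\epsilon]$. Consequently,

$$\Gamma^{(1)}_{\rm UV}=\frac{\mathcal P(\mathcal H)}{2(4\pi)^m(m-1)!\,\epsilon},\qquad \delta\mathcal P(O)=\mathrm{res}(O^{-1}\delta O),\tag{2.4}$$

with $\mathcal P=0$ for free massless operators. Every operator below is joined to such an operator by a path of invertible symbols. Applying the trace property along the paths gives

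$$\mathcal P(O_1O_2)=\mathcal P(O_1)+\mathcal P(O_2).\tag{2.5}$$

This is the known multiplicativity of the residue determinant [15]. It shows that multiplicative anomalies cannot affect the UV pole.

The functional $\mathcal P$ vanishes on invertible matrix functions $M(x)$, and on block-triangular operators with unit diagonal. In particular, $\mathcal P(M_1\mathcal HM_2)=\mathcal P(\mathcal H)$. The divergence is thus independent of the vielbeins, and we may choose them separately on the two sides of $\mathcal H$.

## 3 Normal Form and the Field-Space Clifford Algebra

We now use this freedom to impose

$$\gamma_\mu n^\mu=n^\mu\gamma_\mu=0,\qquad \gamma_\mu\rho^\mu=0,\qquad \tilde\rho^\mu\gamma_\mu=0.\tag{3.1}$$

In the inner product $\mathrm{tr}(n^{\mu\dagger}n'^\mu)$, the matrices obeying the first two conditions form the orthogonal complement of those of the form $b_1\gamma^\mu+\gamma^\mu b_2$. This decomposition is Lorentz covariant. Apply it to the part of $n^\mu$ of lowest degree in $\psi$ that violates the conditions. Multiplying the fermionic rows by $1-b_1$ and the fermionic columns by $1-b_2$ removes the violation at that degree and leaves lower degrees unchanged. The iteration ends at degree $N_F$.

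Next, add to the first block column the second one multiplied on the right by $-\gamma_\nu\rho^\nu/d$. Since $\gamma_\mu(\gamma^\mu+n^\mu)=d$, this sets $\gamma_\mu\rho^\mu=0$. The corresponding row operation sets $\tilde\rho^\mu\gamma_\mu=0$. All these steps preserve the form (2.3).

In $d=4$, the conditions (3.1) say that each spinor index is symmetrised with the spinor index of the same type carried by $\mu$. The surviving Lorentz representations are

$$n^\mu:\ (1,1),\ (\tfrac32,\tfrac12),\ (\tfrac12,\tfrac32);\qquad \rho^\mu,\tilde\rho^\mu:\ (1,\tfrac12),\ (\tfrac12,1).\tag{3.2}$$

In $d=2$ they have helicities $\pm2$ and $\pm\frac32$, respectively. A product of $r$ spinors contains only representations with $j_L+j_R\le r/2$, or with helicity at most $r/2$ in modulus. In both dimensions we thus obtain the **selection rule**

$$n^\mu=O(\psi^4),\qquad\text{and}\qquad \rho^\mu,\tilde\rho^\mu=O(\psi^3)\ \text{ if }\ k=k(\phi).\tag{3.3}$$

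The Clifford algebra of [5] requires matrices $\bar\lambda^\mu$ with $(\lambda\cdot p)(\bar\lambda\cdot p)=p^2$. In $d=2$ and $d=4$, **they exist if and only if $n^\mu=0$ in the normal form**. Sufficiency is clear. Conversely, let $n_r^\mu$ be the lowest non-zero part of $n^\mu$, of degree $r$ in $\psi$. At that degree the relation reads

$$(n_r\cdot p)(\gamma\cdot p)+(\gamma\cdot p)(\bar\lambda_r\cdot p)=0 .$$

For complex null $p$ it follows that $(\gamma\cdot p)(n_r\cdot p)(\gamma\cdot p)=0$. This expression contracts the totally symmetric spinors in $n_r^\mu$ with the arbitrary spinors of $p$. Hence $n^\mu_r=0$, a contradiction.

The obstruction does occur. Take two free Dirac fields in $d=4$ and add

$$\tfrac12\,t_{\mu\nu}\,(\bar\psi_2\gamma_\mu\partial_\nu\psi_2-\partial_\nu\bar\psi_2\gamma_\mu\psi_2),\tag{3.4}$$

where $t_{\mu\nu}$ is the traceless part of $(\bar\psi_1\gamma_\mu\psi_1)(\bar\psi_1\gamma_\nu\psi_1)$. At $\psi_2=0$ the $\psi_2$ block has $n^\mu=t_{\mu\nu}\gamma_\nu$, which obeys (3.1). It is non-zero because, for null $v$, the bilinear $\bar\psi_1\gamma\cdot v\,\psi_1$ has rank two and hence a non-zero square.

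## 4 Master Formula for the One-Loop Divergences

By (2.5), multiplication by a free massless operator leaves the pole unchanged. We therefore define

$$F\equiv\mathcal H\begin{pmatrix}1&0\\0&-\gamma\cdot\partial\end{pmatrix}=-(\delta^{\mu\nu}+H^{\mu\nu})\partial_\mu\partial_\nu-2B^\mu\partial_\mu-C,\tag{4.1}$$

where

$$H^{\mu\nu}=\begin{pmatrix}0&\tilde\rho^{(\mu}\gamma^{\nu)}\\0&n^{(\mu}\gamma^{\nu)}\end{pmatrix},\quad B^\mu=\begin{pmatrix}a^\mu&\frac12\tilde N\gamma^\mu\\-\frac12\rho^\mu&\frac12V\gamma^\mu\end{pmatrix},\quad C=\begin{pmatrix}c&0\\-N&0\end{pmatrix}.\tag{4.2}$$

Every non-zero entry of $H^{\mu\nu}$ contains an undifferentiated fermion. The leading symbol of $F$ is thus $p^2$ times a unipotent matrix.

Our main result is the following. **For every theory (2.1), every connection and every integer $K\ge 2d+N_F$,**

$$\boxed{\ \Gamma^{(1)}_{\rm UV}=\frac{(-1)^{m+1}}{2(4\pi)^m\epsilon}\sum_{j=m}^{K}\binom Kj\frac{1}{4^{j-m}\,j!\,(j-m)!}\int d^dy\ \mathrm{str}\Big[F^j\,|x-y|^{2j-d}\Big]_{x=y}\ }\tag{4.3}$$

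Here $F$ acts on the variable $x$, and $|x-y|^{2j-d}$ is a polynomial multiplying the unit matrix. For operators with at most $N_\psi$ fermion fields, $K=d+N_\psi$ suffices, whatever the number of flavours. The formula holds with or without the normal form (3.1).

To derive it, let $\Delta=-\partial^2$ and

$$Z(j)=\mathrm{res}\,(F^j\Delta^{-j}).$$

Appendix A proves that $Z$ is a polynomial in $j$ of degree at most $K$, with $Z(0)=0$ and $Z'(0)=\mathcal P(F)$. Lagrange interpolation at $j=0,\dots,K$ then gives

$$\mathcal P(\mathcal H)=\mathcal P(F)=\sum_{j=1}^K\frac{(-1)^{j+1}}{j}\binom Kj Z(j).\tag{4.4}$$

Right multiplication by $\Delta^{-j}$ divides a symbol by $|p|^{2j}$. Hence $Z(j)$ is the integrated angular average of the part of $F^j$ with $2j-d$ derivatives, and it vanishes for $j<m$.

For a multi-index with $|\alpha|=2l$, rotational invariance makes $\langle p^\alpha\rangle$ proportional to $\partial^\alpha|x|^{2l}$. The constant is fixed by

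$$(\partial^2)^l|x|^{2l}=4^l\,l!\,\frac{(l+m-1)!}{(m-1)!}.$$

Setting $l=j-m$ and including the factor $(-1)^l$ from $\partial\to ip$, we find

$$Z(j)=\frac{(-1)^{j-m}(m-1)!}{4^{j-m}(j-m)!\,(j-1)!}\int d^dy\ \mathrm{str}\big[F^j|x-y|^{2j-d}\big]_{x=y}.\tag{4.5}$$

Equations (2.4), (4.4) and (4.5) give (4.3).

The master formula contains no momentum or proper-time integrals. For $H=0$ it reduces to the formula of Polterovich and Weingart [13]. The new point is that the sum remains exact for a position-dependent, non-scalar, unipotent leading symbol.

## 5 Exact Effective Action in Two Dimensions

In $d=2$ the divergence can be written explicitly to all orders in the fields. Set $\partial_\pm=\partial_1\pm i\partial_2$, multiply the fermionic rows by $\gamma^1$, and order the fermions by chirality. The conditions (3.1) then say that the fermionic block is

$$\mathcal D=\begin{pmatrix}\partial_++\mu_+\partial_-+V_{++}&V_{+-}\\V_{-+}&\partial_-+\mu_-\partial_++V_{--}\end{pmatrix},\tag{5.1}$$

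and that the mixing blocks have components

$$\mathcal N_\pm=\rho_\pm\partial_\mp+N_\pm,\qquad \tilde{\mathcal N}_\pm=\tilde\rho_\pm\partial_\mp+\tilde N_\pm .$$

The $\mu_\pm$ are nilpotent, matrix-valued Beltrami differentials. Define

$$X_B=c-\partial_\mu a^\mu-a^\mu a^\mu,\qquad W_{\pm\mp}=V_{\pm\mp}+\rho_\pm\tilde\rho_\mp .$$

**For every two-dimensional theory (2.1),**

$$\boxed{\ \Gamma^{(1)}_{\rm UV}=-\frac1{8\pi\epsilon}\int d^2x\,\Big[\mathrm{tr}\,X_B+\sum_{l\ge0}\mathrm{tr}\big(\mu_+^l\,W_{+-}\,\mu_-^l\,W_{-+}\big)\Big]\ }\tag{5.2}$$

and the sum terminates.

For the derivation, let $\Delta_B$ be the scalar block of (2.3), and let $\mathcal P_0$ denote $\mathcal P$ with the ordinary trace. Block-triangular factorisation and (2.5) give

$$\mathcal P(\mathcal H)=\mathcal P_0(\Delta_B)-\mathcal P_0(\mathcal D'),\qquad \mathcal D'=\mathcal D-\mathcal N\Delta_B^{-1}\tilde{\mathcal N}.$$

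The first term is the standard one, $-\int\mathrm{tr}X_B$. The off-diagonal blocks of $\mathcal D'$ have leading symbols $W_{\pm\mp}$.

We next show that $\mathcal P_0(\mathcal D'_{++})=0$. Terms of order below $-1$ in $\mathcal D'_{++}$ cannot contribute to (2.4). The symbol of $\Delta_B^{-1}$ has at most a simple pole at $p_-=0$ at order $-2$, and at most a double pole at order $-3$. Through order $-1$ in $\mathcal D'_{++}$, these poles are cancelled by the factors $p_-$ from $\mathcal N_+$ and $\tilde{\mathcal N}_+$.

The relevant symbol is therefore a sum of monomials $p_-^ap_+^b$ with $a\ge0$. This class is closed under composition. It also contains the inverses along the straight path from $\partial_+$, since $\mu_+$ is nilpotent. At degree $a+b=-2$ we have $a\ne b$, so every angular average vanishes. The same argument applies to $\mathcal D'_{--}$.

A second block factorisation now leaves

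$$\mathcal P_0(\mathcal D')=-\,\mathrm{res}\big(\mathcal D'^{-1}_{++}\mathcal D'_{+-}\mathcal D'^{-1}_{--}\mathcal D'_{-+}\big)=\int d^2x\,\Big\langle\mathrm{tr}\,\frac1{p_++\mu_+p_-}W_{+-}\frac1{p_-+\mu_-p_+}W_{-+}\Big\rangle .$$

Expanding both denominators and using $\langle p_+^ap_-^b\rangle=\delta_{ab}$ gives (5.2).

As checks, the scalar term reproduces the Ricci-tensor divergence of the non-linear sigma model. For a Dirac fermion of mass $m_f$ with commuting $\mu_\pm$, the sum equals $2m_f^2/(1-\mu_+\mu_-)$. This is the expected vacuum-energy divergence, because $1-\mu_+\mu_-$ is the determinant of the inverse zweibein in (5.1).

## 6 Effective Action in Four Dimensions

In this section we take $k=k(\phi)$, as in the explicit models of [5,7], and use the normal form. Then $H^{\mu\mu}=0$. Define $A_\mu$ and $X$ by

$$(\delta^{\mu\nu}+H^{\mu\nu})A_\nu=B^\mu,\qquad X=C-(\delta^{\mu\nu}+H^{\mu\nu})(\partial_\mu A_\nu+A_\mu A_\nu).\tag{6.1}$$

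The first equation is solved by a finite geometric series. With $D_\mu=\partial_\mu+A_\mu$ and $Y_{\mu\nu}=[D_\mu,D_\nu]$, we have exactly

$$F=F_0-H^{\mu\nu}D_\mu D_\nu,\qquad F_0=-(D^2+X).$$

Now expand $\mathcal P(F)$ in $H$ at fixed $A_\mu$ and $X$. By (3.3), the lower-right block of $H$ contains at least four fermions, and its upper-right block at least three. In a supertrace, each upper-right factor must be matched by a lower-left one. The latter comes from $A_\mu$ or $X$ and is odd. It follows that **a term of order $H^l$ contains at least $4l$ fermion fields**.

The terms of order zero and one, derived in Appendix B, therefore give **all divergent operators with at most six fermions**:

$$\boxed{\begin{aligned}\Gamma^{(1)}_{\rm UV}=-\frac1{32\pi^2\epsilon}\int d^4x\ \mathrm{str}\Big[&\tfrac12X^2+\tfrac1{12}Y_{\mu\nu}Y_{\mu\nu}\\&+H^{\mu\nu}\big(\tfrac13D_\mu D_\nu X+\tfrac16Y_{\mu\beta}Y_{\nu\beta}+\tfrac16D_\mu D_\beta Y_{\nu\beta}\big)\Big]+O(\psi^8).\end{aligned}}\tag{6.2}$$

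The coefficients linear in $H$ are of the known first-order type [9,11]. What is new is the identification of $H$ for a general SG-QFT, and the proof that first order is complete through six fermions.

If $\zeta^\mu_A\partial_\mu\Phi^A$ is at most bilinear in the fermions, then (3.3) forces $H=0$, and the first line of (6.2) is exact. For the scalar-fermion sector of [7], it thus includes the six- and eight-insertion graphs omitted there. For scalars alone it reproduces [3]. This includes the $Y^2$ term, which comes from the spin connection and is absent from the scalar result of [5].

We can go one order further if there are no scalars and $U=O(\psi^4)$. Then $A_\mu$ and $X$ are $O(\psi^2)$, so the only eight-fermion term missing from (6.2) is

$$-\frac1{32\pi^2\epsilon}\int d^4x\ \mathrm{str}\Big[\tfrac1{240}(\partial^2H^{\mu\nu})^2+\tfrac1{30}(\partial_\beta\partial_\mu H^{\mu\nu})^2+\tfrac1{60}(\partial_\mu\partial_\nu H^{\mu\nu})^2\Big].\tag{6.3}$$

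To check this, take $n^\mu=t_{\mu\nu}\gamma_\nu$ as in (3.4), with $t$ transverse. The Dirac traces for a mode of momentum $q$ are

$$\mathrm{tr}\,H^{\mu\nu}H^{\mu\nu}=-4t_{\mu\nu}^2,\qquad \mathrm{tr}\,(q_\mu H^{\mu\nu})^2=-q^2t_{\mu\nu}^2,\qquad q_\mu q_\nu H^{\mu\nu}=0 .$$

Including the conjugate block, (6.3) becomes $-\int(\partial^2t_{\mu\nu})^2/(320\pi^2\epsilon)$. This equals the known Dirac divergence $-\int C_{\rm Weyl}^2/(640\pi^2\epsilon)$ [16] for the metric $g^{\mu\nu}=\delta_{\mu\nu}+2t_{\mu\nu}$, at quadratic order.

## 7 Minimal Fermionic Model with Field-Space Curvature

We now turn to the model studied in [5]. After a constant rescaling of the fields, its fermionic kinetic term and line element are

$$\tfrac12\,g\,(\bar\psi\gamma^\mu\partial_\mu\psi-\partial_\mu\bar\psi\gamma^\mu\psi),\qquad d\bar\psi\,(g+\kappa\,\psi\bar\psi)\,d\psi,\qquad g=1+\kappa\bar\psi\psi .\tag{7.1}$$

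Here $\psi$ is a single Dirac field and $\kappa=g_1/g_0^2$ in the notation of [5].

Introduce $\chi=\sqrt g\,\psi$ and $\bar\chi=\sqrt g\,\bar\psi$. The derivatives of $\sqrt g$ cancel between the two terms in (7.1), so **the kinetic term becomes the free one**, $\bar\chi\gamma\cdot\partial\chi$. This explains why the Clifford algebra holds in this model. The metric (7.1) is still curved, but it enters (2.2) only through the equations of motion.

To find its exact effect, define $E$ and $\bar E$ by $\delta S=\int(\bar E\,\delta\chi+\delta\bar\chi\,E)$. Let $\eta$ be the geodesic tangent vector in the chart $\chi$, and set

$$r=\bar\chi\chi,\qquad h=\sqrt{1+4\kappa r}=2g-1,\qquad e_\pm=\bar E\chi\pm\bar\chi E,$$

$$\sigma=\bar\eta\chi+\bar\chi\eta,\qquad\tau=\bar\eta\chi-\bar\chi\eta,\qquad\theta=\bar E\eta-\bar\eta E .$$

Appendix C shows that the fermionic connection adds to the ordinary quadratic Lagrangian the term

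$$Q=\frac{\kappa}{2g^2}\,(e_+\bar\eta\eta+\tau\theta)-\frac{\kappa^2(2h+1)}{8g^3h^2}\,\sigma\,(e_+\sigma+2e_-\tau).\tag{7.2}$$

Thus $n^\mu=\rho^\mu=\tilde\rho^\mu=0$, and $V$ is the Hessian of $U+Q$ in the variables $(\eta,\bar\eta)$. Equation (5.2) and the first line of (6.2) give the exact divergence for any potential $U$.

For $U=0$ the scalar decouples. In $d=4$ the fermionic result is

$$\Gamma^{(1)}_{\rm UV}=\frac1{32\pi^2\epsilon}\int d^4x\ \mathrm{tr}\Big[\tfrac12(\partial_\mu A_\mu+A_\mu A_\mu)^2+\tfrac1{12}Y_{\mu\nu}Y_{\mu\nu}\Big],\qquad A_\mu=\tfrac12V\gamma_\mu .\tag{7.3}$$

In $d=2$ the traces can be evaluated completely (Appendix C):

$$\Gamma^{(1)}_{\rm UV}=\frac{\kappa^2}{64\pi\epsilon}\int d^2x\,(1-\kappa\bar\chi\chi)\,\big(\bar\chi\gamma_\mu E-\bar E\gamma_\mu\chi\big)^2 .\tag{7.4}$$

Since $V$ is linear in $E$ and $\bar E$, both results are at least quadratic in the equations of motion. The curvature-induced magnetic-moment operator of [5] therefore leaves no on-shell divergence in the complete sum. Moreover, (7.3) has exactly four derivatives, so the six-derivative poles anticipated in [5] are absent.

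## 8 Divergences at Higher Loop Orders

Finally, we prove the conjecture of [5] by power counting in the manner of Weinberg [17]. **At each loop order $L$, only finitely many graphs need an overall counterterm.** The number $\mathsf D$ of derivatives in these counterterms obeys

$$\mathsf D\le2(d+1)L-2 .\tag{8.1}$$

Suppose in addition that $k=k(\phi)$ and that the scalar components of geodesics depend only on scalar initial data, as in the minimal model. Then

$$\mathsf D\le(d-1)L+1.\tag{8.2}$$

The VDW effective action is the sum of one-particle-irreducible graphs whose vertices come from expanding $S$ along geodesics [18]. We use free massless propagators, and treat every other term of (2.3) as a two-leg vertex. After subdivergences are subtracted, the overall counterterm of a graph is a polynomial in the momenta entering its vertices. Its degree is the superficial degree of divergence $\omega$, and it vanishes for $\omega<0$ [19].

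Let a vertex have $b_v$ scalar and $f_v$ fermionic quantum legs, with $n_v=b_v+f_v$. Let $q_v$ of its derivatives act on these legs and $\bar q_v$ on the background, so that $q_v+\bar q_v\le2$. With $\delta_v=b_v+\frac12f_v-q_v$, we have

$$\omega=dL-\sum_v\delta_v,\qquad \mathsf D=\omega+\sum_v\bar q_v,\qquad\sum_v(n_v-2)=2L-2 .\tag{8.3}$$

The last identity bounds both the number and the valence of the vertices with $n_v\ge3$, each of which has $\delta_v\ge-\frac12$. By (2.3), every two-leg vertex has $\delta_v\ge\frac12$, except $n^\mu$, which has $\delta_v=0$. The condition $\omega\ge0$ therefore bounds the number of all vertices other than $n^\mu$.

Each $n^\mu$ contains an undifferentiated fermion, and the counterterm can differentiate at most $\omega$ of them. A graph with more than $N_F+\omega$ such vertices thus has a vanishing counterterm. This proves finiteness.

To obtain (8.1), note that $\bar q_v-2\delta_v\le n_v-2$ for every vertex. For $n_v=2$ this is read off from (2.3), since $n^\mu$ has $\bar q_v=0$. For $n_v\ge3$ it follows from $\bar q_v-2\delta_v\le2+q_v-n_v\le4-n_v$. Hence

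$$\mathsf D\le2\omega+\sum_v\bar q_v\le2dL+2L-2 .$$

Under the additional assumption, two-derivative vertices have only scalar quantum legs. Every vertex then obeys $\bar q_v-\delta_v\le1-\frac12n_v$, and (8.3) gives (8.2).

Both bounds are attained at one loop. The first is attained by $k=1+\bar\psi\psi$ with the flat connection, which gives the fermion the effective mass $\frac12(\partial\phi)^2$. The second is attained by the scalar sigma model.

## 9 Conclusions

We have determined the one-loop UV divergence of every scalar-fermion SG-QFT of the form (2.1). The master formula (4.3) requires no Clifford algebra, which we found to fail in general at fourth order in the fermions. It includes the spin connection and kinetic mixing, and it is unaffected by multiplicative anomalies.

In two dimensions the result is the exact expression (5.2). In four dimensions, for $k=k(\phi)$, we expanded it through six fermions, and through eight for purely fermionic theories without masses. Higher terms are fixed by (4.3), but we have not expanded them. For the minimal curved model, (7.3) and (7.4) replace the partial results of [5] with exact ones.

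At higher loops we proved finiteness and bounded the number of derivatives, without computing coefficients. The inclusion of gauge fields and the finite parts of the effective action remain open.

## Appendix A Polynomial Dependence on the Power

We work with symbols $u$ of order at most zero, modulo those of order below $-d$. Define

$$Tu=Fu\Delta^{-1},\qquad T'u=FuF^{-1}.$$

With $H(p)=H^{\mu\nu}p_\mu p_\nu$, the leading terms of $Fu-u\Delta$ and $Fu-uF$ are $H(p)u$ and $[H(p),u]$. Thus each term produced by $T-1$ or $T'-1$ either gains a factor of $H$ or drops in order.

After $l$ applications, a term of order at least $-d$ has gained at least $l-d$ factors of $H$. Every $x$-derivative generated by composition lowers the order by one, so at most $d$ of these factors are differentiated. Each of the others contains an undifferentiated fermion. The term therefore vanishes if $l-2d>N_F$, and

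$$(T-1)^{K+1}=(T'-1)^{K+1}=0 .\tag{A.1}$$

If only terms with at most $N_\psi$ fermions are kept, the same count gives (A.1) for $K=d+N_\psi$.

It follows that

$$F^j\Delta^{-j}=T^j1=\sum_{l\le K}\binom jl(T-1)^l1 .$$

Hence $Z(j)$ is a polynomial of degree at most $K$, and $Z(0)=\mathrm{res}\,1=0$.

Now vary $F$ within the class (4.1). For integers $j\ge0$, the trace property gives

$$\delta Z(j)=\sum_{i=0}^{j-1}w(i,j),\qquad w(i,j)=\mathrm{res}\big(\delta F\,F^{-1}\;T'^{-i}T^j1\big).$$

By (A.1), $w$ is a polynomial in $i$ and $j$. Since $T'1=1$, we have $w(i,0)=\mathrm{res}(\delta F\,F^{-1})=\delta\mathcal P(F)$ for all $i$. We may thus write $w=\delta\mathcal P+j\,w_1(i,j)$, with $w_1$ a polynomial.

The sum $\sum_{i=0}^{j-1}w_1(i,j)$ is a polynomial in $j$ that vanishes at $j=0$. Therefore $\delta Z(j)=j\,\delta\mathcal P+O(j^2)$. Integrating along $\Delta+t(F-\Delta)$ from $t=0$, where both sides vanish, gives $Z'(0)=\mathcal P(F)$.

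## Appendix B Four-Dimensional Coefficients

The standard result for $F_0$ is [2,8]

$$\mathcal P(F_0)=-\int d^4x\ \mathrm{str}\big(\tfrac12X^2+\tfrac1{12}Y_{\mu\nu}Y_{\mu\nu}\big).$$

By (2.4), the term linear in $H$ is $-\mathrm{res}(H^{\mu\nu}D_\mu D_\nu F_0^{-1})$. Write $F_0^{-1}$ as the $t$-integral of the heat kernel

$$(4\pi t)^{-2}e^{-(x-y)^2/4t}\sum_lt^la_l(x,y).$$

At $x=y$, derivatives of the Gaussian give zero or $\delta_{\mu\nu}$, and the latter is annihilated by $H^{\mu\nu}$. The term linear in $H$ is therefore $-\int\mathrm{str}\,H^{\mu\nu}[D_\mu D_\nu a_1]_{x=y}$.

In the Fock–Schwinger gauge about $y=0$, we have $a_0=1$ and

$$(1+x\cdot\partial)\,a_1=X+\partial\cdot A+A^2,$$

$$A_\mu=\tfrac12x^\nu Y_{\nu\mu}+\tfrac13x^\nu x^\beta D_\beta Y_{\nu\mu}+\tfrac18x^\nu x^\beta x^\alpha D_\beta D_\alpha Y_{\nu\mu}+\dots$$

The part of $a_1$ quadratic in $x$ is then

$$\tfrac13\,x^\mu x^\nu\big(\tfrac12D_\mu D_\nu X+\tfrac14Y_{\mu\beta}Y_{\nu\beta}+\tfrac14D_\mu D_\beta Y_{\nu\beta}\big).$$

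Differentiating twice gives the second line of (6.2).

For (6.3), we need $-\frac12$ times the residue of the bubble with denominators $p^2(p+q)^2$ and numerator $H(p)H'(p+q)$. Here $H$ and $H'$ carry momenta $\pm q$. Put $p=\ell-zq$ and $\Omega=z(1-z)q^2$, with Feynman parameter $z$. Using tracelessness, the angular average of the numerator is

$$\tfrac1{12}\ell^4H^{\mu\nu}H'^{\mu\nu}-z(1-z)\,\ell^2\,(Hq)\cdot(H'q)+z^2(1-z)^2H(q)H'(q).$$

The residue of $\ell^{2l}/(\ell^2+\Omega)^2$ is $(l+1)(-\Omega)^l$, and $\int_0^1z^2(1-z)^2dz=\frac1{30}$. The contribution to $\mathcal P$ is thus

$$-\tfrac1{60}\,\mathrm{str}\big[\tfrac14q^4H^{\mu\nu}H'^{\mu\nu}+2q^2(Hq)\cdot(H'q)+H(q)H'(q)\big],$$

which gives (6.3).

## Appendix C Geodesics and Traces in the Minimal Model

Let a dot denote differentiation along a geodesic. Set $s=\bar\psi\psi$, $\xi=\dot\psi$, $\alpha=\bar\psi\xi$ and $\bar\alpha=\bar\xi\psi$, so that $h=1+2\kappa s$. The geodesic equation of (7.1) is $(g+\kappa\psi\bar\psi)\ddot\psi+2\kappa\alpha\xi=0$. Together with its conjugate, it gives

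$$\ddot\psi=-\frac{2\kappa\alpha}g\Big(\xi-\frac{\kappa\alpha}h\psi\Big),\qquad\ddot s=2\bar\xi\xi-\frac{2\kappa}h(\alpha^2+\bar\alpha^2).$$

Differentiating $\chi=\sqrt g\,\psi$ twice, we find

$$\ddot\chi=\frac\kappa{\sqrt g}\Big[(\bar\alpha-\alpha)\,\xi+\Big(\bar\xi\xi+\frac\kappa h(\alpha^2-\bar\alpha^2)-\frac{\kappa\dot s^2}{4g}\Big)\psi\Big].$$

With $\eta=\dot\chi$, we substitute

$$\sigma=h\dot s,\quad\tau=g(\bar\alpha-\alpha),\quad\sqrt g\,\xi=\eta-\frac{\kappa\dot s}{2g}\chi,\quad g\,\bar\xi\xi=\bar\eta\eta-\frac{\kappa\dot s^2}{4g}(2h-\kappa s).$$

This yields

$$\ddot\chi=\frac\kappa{g^2}(\tau\eta+\bar\eta\eta\,\chi)-\frac{\kappa^2(2h+1)}{4g^3h^2}\,\sigma(\sigma+2\tau)\,\chi .$$

The conjugate equation has $\tau\to-\tau$. The connection term in the quadratic Lagrangian is $Q=\frac12(\bar E\ddot\chi+\ddot{\bar\chi}E)$, which is (7.2).

In $d=2$ with $U=0$, the divergence (5.2) is the pole of $-\frac12\iint\langle Q(x)Q(y)\rangle$. Write the free propagator as $\gamma_\mu s_\mu(x-y)$. The pole of $s_\mu s_\nu$ is $\delta_{\mu\nu}\delta(x-y)/(8\pi\epsilon)$.

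Define $J_\mu=\bar\chi\gamma_\mu\chi$, $u_\mu=\bar\chi\gamma_\mu E$ and $\bar u_\mu=\bar E\gamma_\mu\chi$. In units of $\delta(x-y)/(8\pi\epsilon)$, Wick's theorem gives

$$\langle\bar\eta\eta,\bar\eta\eta\rangle=4,\qquad\langle\bar\eta\eta,\tau\theta\rangle=-2e_+,\qquad\langle\tau\theta,\tau\theta\rangle=-(u-\bar u)^2,$$

$$\langle\bar\eta\eta,\sigma^2\rangle=-4r,\quad\langle\bar\eta\eta,\sigma\tau\rangle=0,\quad\langle\tau\theta,\sigma^2\rangle=-4J\cdot(u+\bar u),\quad\langle\tau\theta,\sigma\tau\rangle=2J\cdot(u-\bar u).$$

Products of three undifferentiated $\chi$, or three $\bar\chi$, vanish, and $r\,\chi\bar\chi=-\frac12r^2\mathbf 1$. For $Q_1=e_+\bar\eta\eta+\tau\theta$ and $Q_2=\sigma(e_+\sigma+2e_-\tau)$, it follows that

$$\langle Q_1,Q_1\rangle=-(u-\bar u)^2,\qquad\langle Q_1,Q_2\rangle=-4re_+^2=2r(u-\bar u)^2,\qquad\langle Q_2,Q_2\rangle=0 .$$

Only $g^{-4}=1-4\kappa r$ and the value $3\kappa^2/8$ of the second coefficient in (7.2) are needed, since higher powers of $r$ drop out. Hence

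$$\langle Q,Q\rangle=-\tfrac14\kappa^2(1-\kappa r)(u-\bar u)^2,$$

which proves (7.4).
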